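\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{EXAMPLE}[THM]{Example}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Square-zero Hessenberg varieties and Schubert varieties]
{Square-zero Hessenberg varieties and unions of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture arising from work of Harada and Tymoczko says that every nilpotent Hessenberg variety has the Betti numbers of a union of Schubert varieties. We prove it for all Hessenberg functions when the nilpotent matrix has square zero. In that case every closed subvariety of the flag variety stable under the centralizer of the matrix is piecewise isomorphic to a union of Schubert varieties, and the corresponding Schubert classes form a basis of its cohomology. We also prove the conjecture for hook Springer fibers, and for all Springer fibers if a partial flag variety is allowed as the ambient space.
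\end{abstract}

\section{Introduction}

This paper gives a geometric reason for a numerical coincidence between Hessenberg varieties and Schubert varieties. Both live in the flag variety $\B=GL_n(\C)/B$, where $B$ is the group of invertible upper-triangular matrices. We write its points as flags $V_\bullet=(V_1\subset\cdots\subset V_n=\C^n)$ with $\dim V_i=i$.

Hessenberg varieties depend on a matrix $X$ and a nondecreasing function $h:\{1,\dots,n\}\to\{1,\dots,n\}$ with $h(i)\ge i$. They are defined by
\[
\B(X,h)=\{V_\bullet\in\B : XV_i\subseteq V_{h(i)}\text{ for all }i\}.
\]
We always take $X$ to be nilpotent, and we record the sizes of its Jordan blocks as the rows of a partition $\lambda$. Thus $X^2=0$ exactly when $\lambda$ has at most two columns. The choice $h(i)=i$ gives the Springer fiber $\B^X$.

Schubert varieties are the closures of the cells $C_w=BwB/B$ for $w\in S_n$. A union of Schubert varieties is the same thing as a lower order ideal in Bruhat order, and its Betti numbers count the elements of the ideal by length.

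Work of Harada and Tymoczko \cite{HT} led to the conjecture that each nilpotent Hessenberg variety has the Betti numbers of such a union \cite{PT,PT2,T2}. Tymoczko's survey \cite{T2} adds two predictions. The Schubert classes indexed by the ideal should compute the equivariant cohomology of the Hessenberg variety, and some geometric principle, possibly a degeneration, should account for the equality.

The equality of Betti numbers is known when $X$ has one Jordan block, by work of Mbirika \cite{M} and an observation of Reiner. When $X$ has rank one, $\B(X,h)$ can be taken to be a union of Schubert varieties itself \cite{AC}. Precup and Tymoczko proved the equality for Springer fibers with at most three rows or two columns \cite{PT}, and then for the same shapes and parabolic $h$ \cite{PT2}. Their proofs are combinatorial, and they do not extend to other Hessenberg functions in any evident way.

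Our main result treats all Hessenberg functions when $X^2=0$, and confirms both predictions, with a piecewise isomorphism in place of a degeneration. It applies to any closed subvariety preserved by the centralizer of $X$. This includes the Hessenberg varieties, their irreducible components, and all unions and intersections of these.

\begin{THM}\label{THM1}
Let $X\in\mathfrak{gl}_n(\C)$ be nilpotent and let $Z\subseteq GL_n(\C)$ be its centralizer. Suppose that $X^2=0$, and choose $X$ in its conjugacy class as in \eqref{X}. There is a bijection $\Psi:\B\to\B$, restricting to an automorphism of each member of a finite partition of $\B$ into locally closed subvarieties, such that the following hold for every closed $Z$-stable subvariety $S\subseteq\B$.
\begin{enumerate}
\item There is a lower Bruhat order ideal $W(S)\subseteq S_n$ with
\[
\Psi^{-1}(S)=\bigcup_{w\in W(S)}\overline C_w .
\]
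\item The cells $\Psi(C_w)$ for $w\in W(S)$ pave $S$ by affines. In particular $S$ and $\Psi^{-1}(S)$ have the same Betti numbers.
\item The Schubert classes indexed by $W(S)$ restrict to a basis of $H^*(S;\Z)$. If a torus $T'$ of diagonal matrices preserves $S$, then the equivariant Schubert classes indexed by $W(S)$ restrict to a basis of $H^*_{T'}(S;\Z)$ over $H^*_{T'}(\mathrm{pt};\Z)$.
\end{enumerate}
Conversely, if $X^2\ne0$ then some closed $Z$-stable subvariety does not have the Betti numbers of any union of Schubert varieties in $\B$.
\end{THM}

For Hessenberg varieties the ideal is easy to write down.

\begin{THM}\label{THM2}
Let $X$ have square zero and rank $r$, and let $h$ be any Hessenberg function. For $w\in S_n$ let $j_1<\cdots<j_r$ be the positions of the $r$ largest entries of $w$. Then
\[
W(\B(X,h))=\{w\in S_n : w^{-1}(s)\le h(j_s)\text{ for }s=1,\dots,r\}.
\]
\end{THM}

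\begin{EXAMPLE}\label{intro}
Let $\lambda=(2,2)$ and $h=(2,3,4,4)$, which is not parabolic. The ideal in Theorem~\ref{THM2} has fourteen elements. In one-line notation its maximal elements are $4132$ and $2413$. So $\B(X,h)$ is piecewise isomorphic to $\overline C_{4132}\cup\overline C_{2413}$, and its Poincar\'e polynomial is $1+3t+5t^2+4t^3+t^4$.
\end{EXAMPLE}

When $h(i)=i$ this ideal is the set of Schubert points of \cite{PT}, so we obtain a geometric proof of the two-column theorem of that paper. Precup and Tymoczko also asked whether a smooth component of $\B^X$ has the Betti numbers of its associated Schubert variety in the two-column and three-row cases \cite[Question 7.2]{PT}. We show that the answer is no. Theorem~\ref{THM1} gives the correct two-column statement: every component, smooth or not, has the Betti numbers of a union of Schubert varieties.

Our last result concerns Springer fibers of other shapes, where the Schubert points need not form an ideal \cite[Example 4.7]{PT}.

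\begin{THM}\label{THM3}
Let $X\in\mathfrak{gl}_n(\C)$ be nilpotent with $k$ Jordan blocks.
\begin{enumerate}
\item The Springer fiber $\B^X$ has the Betti numbers of a union of Schubert varieties in the variety of partial flags $V_{k-1}\subset V_k\subset\cdots\subset V_{n+k-2}=\C^{n+k-2}$.
\item If $\lambda$ is a hook then $\B^X$ has the Betti numbers of a union of Schubert varieties in $\B$.
\end{enumerate}
\end{THM}

We do not settle the conjecture for arbitrary Jordan type in the full flag variety. The converse in Theorem~\ref{THM1} shows that the general case cannot follow from stability under the centralizer alone.

The $Z$-orbits on $\B$ for $X^2=0$ have been studied extensively. Melnikov \cite{Me} and Boos--Reineke \cite{BR} described the orbits and their closures. Bender--Perrin \cite{BP} and Chaput--Fresse--Gobet \cite{CFG} parametrized them by cosets of a diagonal subgroup of $S_n$ and expressed the closure order in terms of Bruhat order. Perrin--Smirnov \cite{PS} and Jacques \cite{J} used Schubert varieties to resolve orbit closures. The description of the orbits in Section~\ref{section: orbits}, and the presence of a Schubert cell in each, belong to this circle of ideas and we claim no novelty for them. What we add is the comparison with the orbits of a parabolic subgroup, which preserves closed sets in one direction and is unitriangular on homology. For Springer fibers of all shapes, a Schubert basis of cohomology was found by Precup and Richmond \cite{PR}. Theorem~\ref{THM3}(1) combines the monomials of Garsia and Procesi \cite{GP} with the compression theorem of Clements and Lindstr\"om \cite{CL}. The opposite passage, from Bruhat intervals to order ideals of monomials, is studied in \cite{BS}.

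Section~\ref{section: background} collects background. We construct $\Psi$ in Section~\ref{section: orbits} and prove Theorem~\ref{THM1} in Section~\ref{section: main}. Section~\ref{section: two} proves Theorem~\ref{THM2} and discusses components, and Section~\ref{section: hooks} proves Theorem~\ref{THM3}. We close with two questions.

\section{Background on Schubert varieties and Springer fibers}\label{section: background}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$ and let $E_i$ be the span of $e_1,\dots,e_i$. The $i$th subspace of the permutation flag $wB$ is spanned by $e_{w(1)},\dots,e_{w(i)}$. We have $C_w\cong\C^{\ell(w)}$ and $\overline C_w=\bigsqcup_{v\le w}C_v$. The Schubert classes $\sigma_w\in H^{2\ell(w)}(\B;\Z)$ are the basis dual to the homology classes $[\overline C_w]$. We write
\[
P(S,t)=\sum_i\dim H^{2i}(S;\mathbb Q)\,t^i,\qquad [m]=1+t+\cdots+t^{m-1},\qquad [m]!=[1][2]\cdots[m],
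\]
with the convention that $[m]=0$ for $m\le0$.

A projective variety is \emph{paved by affines} if it is partitioned into finitely many locally closed affine spaces, ordered so that the union of each initial segment is closed. Its integral homology is then free, and the classes of the closures of the cells are a basis \cite[Appendix B]{F}.

We use two facts about Bruhat order \cite[Lemma 2.1.4 and Proposition 2.5.1]{BB}. First, $w$ covers $v$ exactly when $v$ is obtained from $w$ by exchanging entries $w(a)>w(b)$ with $a<b$, and no position between $a$ and $b$ holds a value between $w(b)$ and $w(a)$. Second, passing to the shortest representative of a coset of a standard parabolic subgroup preserves Bruhat order.

\begin{defn}[Codes]
The code of $w\in S_n$ is the sequence $c(w)=(c_1,\dots,c_n)$ given by
\[
c_p(w)=\#\{i<p : w(i)>w(p)\}.
\]
\end{defn}

The code is a bijection from $S_n$ to the sequences with $0\le c_p\le p-1$, and the sum $|c(w)|$ of its entries is $\ell(w)$. By an \emph{order ideal} of sequences we mean a set of nonnegative integer sequences that is closed under decreasing an entry.

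For a partition $\lambda$ with $k$ rows and $1\le i\le k$, let $\lambda^{(i)}$ be the partition obtained by removing a box from row $i$ and sorting the rows. Let $J_\emptyset$ contain only the empty sequence, and define
\begin{equation}\label{recursion}
J_\lambda=\{(c_1,\dots,c_n) : 0\le c_n<k\text{ and }(c_1,\dots,c_{n-1})\in J_{\lambda^{(c_n+1)}}\}.
\end{equation}
These are the exponents of the Garsia--Procesi monomials. By \cite[Lemma 2.7 and Definition 3.2]{PT}, the Schubert points of shape $\lambda$ are the permutations whose codes lie in $J_\lambda$. The following is proved in \cite{GP}; see also \cite[Section 3]{PT}.

\begin{lem}[Garsia--Procesi]\label{GP}
The set $J_\lambda$ is an order ideal. If $X$ has Jordan type $\lambda$ then $P(\B^X,t)=\sum_{c\in J_\lambda}t^{|c|}$.
\end{lem}

\section{Centralizer orbits and Schubert cells}\label{section: orbits}

In this section $X$ has square zero and rank $r$, and $k=n-r$. After conjugating we may assume that
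\begin{equation}\label{X}
Xe_i=0\quad(1\le i\le k),\qquad Xe_{k+s}=e_s\quad(1\le s\le r).
\end{equation}
The image of $X$ is $E_r$ and its kernel is $E_k$. We identify $\C^n/E_k$ with $E_r=\C^r$ by means of $X$.

Let $P$ be the stabilizer of $E_r\subseteq E_k$. Its elements $p$ are block upper-triangular, with diagonal blocks $p_1,p_2,p_3$ of sizes $r$, $n-2r$, $r$. Let $B_r\subseteq GL_r(\C)$ be the upper-triangular subgroup. We will compare the two groups
\[
Z=\{p\in P : p_1=p_3\}\qquad\text{and}\qquad Q=\{p\in P : p_1\in B_r\}.
\]
The first is the centralizer of $X$. The second is the standard parabolic subgroup whose Weyl group $W_Q$ permutes the values $r+1,\dots,k$ among themselves and the values $k+1,\dots,n$ among themselves.

Let $\overline w$ be the shortest element of $W_Qw$. It is obtained from $w$ by putting each of these two sets of values in increasing order. The $Q$-orbits on $\B$ are the sets
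\begin{equation}\label{Qorbit}
Q\overline wB/B=\bigsqcup_{v\in W_Qw}C_v .
\end{equation}

Each flag $V_\bullet$ induces a flag $\varphi(V_\bullet)\in GL_r(\C)/B_r$, which consists of the distinct subspaces among the $XV_i$. For $p\in P$ we have
\[
\varphi(pV_\bullet)=p_3\,\varphi(V_\bullet).
\]
The map $\varphi$ is not continuous on $\B$. It is a morphism on each $P$-orbit $\cO$, because the dimensions of the $XV_i$ are constant there.

\begin{defn}[Pieces]
For a $P$-orbit $\cO\subseteq\B$ and $x\in S_r$, the piece $\cO_x$ is the set of flags in $\cO$ whose image under $\varphi$ lies in the Schubert cell $B_rxB_r/B_r$.
\end{defn}

The pieces are locally closed and $B$-stable, so each is a union of Schubert cells. There are finitely many and they partition $\B$.

Every flag $F\in B_rxB_r/B_r$ can be written uniquely as $uxB_r$, where $u$ is upper unitriangular and $x^{-1}ux$ is lower triangular. Put $g(F)=ux$. Then $g$ is a morphism on each Schubert cell, the matrix $g(F)$ carries the standard flag to $F$, and $g$ sends the standard flag to the identity matrix.

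\begin{defn}[The map $\Psi$]
For $V_\bullet\in\B$ let
\[
\Psi(V_\bullet)=\diag\bigl(g(\varphi(V_\bullet)),1,1\bigr)\,V_\bullet .
\]
\end{defn}

Matrices of the form $\diag(g,1,1)$ lie in $P$ and do not change $\varphi$. Hence $\Psi$ restricts to an automorphism of each piece, whose inverse is given by the same formula with the matrix inverted. In particular $\Psi$ is a bijection of $\B$.

The next lemma shows that $\Psi$ takes $Q$-orbits to $Z$-orbits.

\begin{lem}\label{orbits}
For every $w\in S_n$, the map $\Psi$ fixes $C_{\overline w}$ pointwise and
\[
\Psi(Q\overline wB/B)=Z\overline wB/B .
\]
\end{lem}

\begin{proof}
Write $F$ for the flag $\overline wB$. The values $k+1,\dots,n$ occur in $\overline w$ in increasing order. Therefore $\varphi(F)$ is the standard flag, and $\diag(1,1,\beta)$ fixes $F$ for every $\beta\in B_r$. Since $B$ acts on $\C^n/E_k$ through $B_r$, the induced flag is standard on all of $C_{\overline w}$. This proves the first claim.

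For $p\in P$ put $g=g(\varphi(pF))$. Both $g$ and $p_3$ carry the standard flag to $\varphi(pF)$, so $p_3=g\beta$ for some $\beta\in B_r$.

Suppose that $p\in Q$. Then $\beta^{-1}p_1\in B_r$, so the matrix
\[
z=\diag(g,1,1)\;p\;\diag(1,1,\beta^{-1}p_1)
\]
satisfies $zF=\Psi(pF)$. Its first and third diagonal blocks both equal $gp_1$. Hence $z\in Z$ and $\Psi(pF)\in ZF$.

Now suppose that $p\in Z$, and let $p'=\diag(g^{-1},1,1)\,p$. The first block of $p'$ is $g^{-1}p_1=g^{-1}p_3=\beta$, so $p'\in Q$. Since $\varphi(p'F)=\varphi(pF)$ we get $\Psi(p'F)=pF$. Thus $ZF\subseteq\Psi(QF)$.
\end{proof}

Next we order the cells. List the pieces $\cO_x$ by increasing $\dim\cO$, then by increasing $\ell(x)$, breaking ties arbitrarily. The boundary of $\cO_x$ lies in the union of the $P$-orbits of smaller dimension and the pieces $\cO_{y}$ with $y<x$. So the union of any initial segment of this list is closed. Define a total order $\prec$ on $S_n$ by comparing first the pieces that contain the Schubert cells, then the lengths, and again breaking ties arbitrarily.

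\begin{lem}\label{paving}
The cells $\Omega_w=\Psi(C_w)\cong\C^{\ell(w)}$, ordered by $\prec$, pave $\B$ by affines.
\end{lem}

\begin{proof}
Suppose that $C_w\subseteq\cO_x$. Since $\Psi$ is an automorphism of $\cO_x$, the set $\Omega_w$ is locally closed and isomorphic to $C_w$. Its boundary inside $\cO_x$ is a union of cells $\Omega_v$ with $\ell(v)<\ell(w)$. The rest of its boundary lies in earlier pieces. Hence the union of each initial segment is closed.
\end{proof}

The two pavings of $\B$ give two bases of its homology. We now compare them.

\begin{lem}\label{triangular}
For every $w\in S_n$ the class $[\overline\Omega_w]-[\overline C_w]\in H_*(\B;\Z)$ is an integer combination of the classes $[\overline C_v]$ with $v\prec w$.
\end{lem}

\begin{proof}
Let $\cO_x$ be the piece containing $C_w$. Let $D'$ be the union of the earlier pieces and let $D=D'\cup\cO_x$. Both are unions of Schubert varieties, and $D$ contains $\overline C_w$ and $\overline\Omega_w$. Borel--Moore homology gives an exact sequence
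\[
H_*(D')\longrightarrow H_*(D)\stackrel{\rho}{\longrightarrow}H^{BM}_*(\cO_x),
\]
and $\rho[\overline\Omega_w]=\Psi_*\rho[\overline C_w]$ by the definition of $\Omega_w$.

We claim that $\Psi_*$ is the identity on $H^{BM}_*(\cO_x)$. The cell $B_rxB_r/B_r$ is contractible and $GL_r(\C)$ is path connected. So there is a homotopy $g_\tau$, for $0\le\tau\le1$, from the restriction of $g$ to this cell to the constant map with value the identity matrix. The map
\[
(V_\bullet,\tau)\longmapsto\bigl(\diag(g_\tau(\varphi(V_\bullet)),1,1)\,V_\bullet,\ \tau\bigr)
\]
is a homeomorphism of $\cO_x\times[0,1]$, with inverse obtained by inverting the matrix. It therefore gives a proper homotopy from $\Psi|_{\cO_x}$ to the identity, which proves the claim.

It follows that $[\overline\Omega_w]-[\overline C_w]$ comes from $H_*(D')$. That group is spanned by the classes $[\overline C_v]$ with $C_v\subseteq D'$, and all such $v$ precede $w$.
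\end{proof}

\section{Proof of the main theorem}\label{section: main}

We keep the notation of Section~\ref{section: orbits}. For a closed $Z$-stable subvariety $S\subseteq\B$ define
\[
W(S)=\{w\in S_n : \overline wB\in S\}.
\]

\begin{proof}[Proof of Theorem~\ref{THM1} when $X^2=0$]
By Lemma~\ref{orbits} and \eqref{Qorbit}, the cell $\Omega_w$ lies in the $Z$-orbit of $\overline wB$. So it is contained in $S$ if $w\in W(S)$, and is disjoint from $S$ otherwise. Hence
\begin{equation}\label{decomposition}
S=\bigsqcup_{w\in W(S)}\Omega_w\qquad\text{and}\qquad\Psi^{-1}(S)=\bigsqcup_{w\in W(S)}C_w .
\end{equation}

To prove (1), suppose that $w\in W(S)$ and $v\le w$. Then $\overline w\in W(S)$ as well. Since $\Psi$ fixes $C_{\overline w}$ we have $C_{\overline w}=\Omega_{\overline w}\subseteq S$. As $S$ is closed, it contains the whole Schubert variety $\overline C_{\overline w}$. Now $\overline v\le\overline w$, so $\overline vB\in S$ and $v\in W(S)$. Thus $W(S)$ is a lower order ideal.

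Part (2) follows from \eqref{decomposition} by intersecting the paving of Lemma~\ref{paving} with $S$.

By (2), the classes $[\overline\Omega_w]$ for $w\in W(S)$ are a basis of $H_*(S;\Z)$, and $H^*(S;\Z)$ is the dual lattice. Lemma~\ref{triangular} says that the matrix of pairings
\[
\bigl(\langle\sigma_v,[\overline\Omega_w]\rangle\bigr)_{v,w\in S_n}
\]
is triangular with respect to $\prec$ and has ones on the diagonal. The same is then true of its submatrix with rows and columns indexed by $W(S)$. This submatrix expresses the classes $\sigma_v|_S$ for $v\in W(S)$ in the dual basis, so these classes form a basis.

Finally suppose that $T'$ preserves $S$. The equivariant Schubert classes give classes on the Borel construction $ET'\times_{T'}S$ whose restrictions to the fiber $S$ are the $\sigma_v|_S$. The Leray--Hirsch theorem completes the proof of (3).
\end{proof}

\begin{proof}[Proof of the converse]
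Suppose that $X^2\ne0$, so that $1,X,X^2$ are linearly independent. For $c\in\C$ let
\[
D_c=\{V_\bullet\in\B : (X^2-cX)V_1\subseteq V_{n-1}\}.
\]
This set is closed and $Z$-stable. It is not all of $\B$, because a matrix that sends each vector into every hyperplane containing that vector is a scalar. For the same reason the open set $\mathcal U$ where $XV_1\not\subseteq V_{n-1}$ is nonempty.

Let $v$ span $V_1$ and let $\psi$ be a linear form with kernel $V_{n-1}$. The ratio $\psi(X^2v)/\psi(Xv)$ is a regular function on $\mathcal U$ whose fiber over $c$ is $D_c\cap\mathcal U$. It is not constant, so it takes infinitely many values and its nonempty fibers are pairwise disjoint hypersurfaces. Choose $n$ of these values and let $S$ be the union of the corresponding $D_c$.

Put $d=\dim\B$. Then $S$ has dimension $d-1$ and at least $n$ irreducible components of that dimension, so $H^{2d-2}(S)$ has rank at least $n$. But $\B$ contains only $n-1$ Schubert cells of dimension $d-1$.
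\end{proof}

\section{The two column case}\label{section: two}

We now apply Theorem~\ref{THM1} to Hessenberg varieties and to components of Springer fibers. The variety $\B(X,h)$ is visibly closed and $Z$-stable. The group $Z$ is connected, so it also preserves each irreducible component.

\begin{proof}[Proof of Theorem~\ref{THM2}]
Let $V_\bullet$ be a flag. Put $\alpha_i=\dim XV_i$, $g=g(\varphi(V_\bullet))$ and $\hat g=\diag(g,1,1)$, so that $\Psi(V_\bullet)=\hat gV_\bullet$. We have $X\hat g=X$, and $XV_i$ is the $\alpha_i$-dimensional member of $\varphi(V_\bullet)$. Therefore
\[
X(\hat gV_i)=XV_i=\hat gE_{\alpha_i}.
\]
So $X(\hat gV_i)\subseteq\hat gV_{h(i)}$ if and only if $E_{\alpha_i}\subseteq V_{h(i)}$. This shows that
\begin{equation}\label{model}
\Psi^{-1}(\B(X,h))=\{V_\bullet : E_{\dim XV_i}\subseteq V_{h(i)}\text{ for all }i\}.
\end{equation}
For the permutation flag $wB$, the dimension of $XV_i$ is the number of $s$ with $j_s\le i$. Since $h$ is nondecreasing, $wB$ lies in \eqref{model} exactly when $w^{-1}(s)\le h(j_s)$ for all $s$.
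\end{proof}

In other words, the union of Schubert varieties is obtained by replacing the moving subspace $XV_i$ in the Hessenberg condition with the standard subspace of the same dimension.

\begin{cor}\label{formula}
For $A=\{j_1<\cdots<j_r\}\subseteq\{1,\dots,n\}$ let $m_s(A)$ be the number of positions $i\le h(j_s)$ that are not in $A$. If $X$ has square zero and rank $r$ then
\[
P(\B(X,h),t)=[r]!\,[n-2r]!\sum_{A}\ \prod_{s=1}^r t^{\,n-r+s-j_s}\,[m_s(A)-s+1].
\]
\end{cor}

\begin{proof}
We count the permutations in Theorem~\ref{THM2} by inversions. Place the $r$ largest values in the positions $A$. Their order contributes $[r]!$, and position $j_s$ has $n-r+s-j_s$ later positions outside $A$. Next place $1,2,\dots,r$ in turn. The value $s$ may occupy any of the first $m_s(A)-s+1$ empty positions, and it forms one new inversion for each empty position to its left. The remaining values are unconstrained and contribute $[n-2r]!$.
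\end{proof}

For Springer fibers we recover the ideal found by Precup and Tymoczko.

\begin{prop}\label{points}
If $\lambda$ has at most two columns then $W(\B^X)$ is the set of Schubert points of shape $\lambda$.
\end{prop}

\begin{proof}
Write $\lambda=(2^r,1^b)$, so that $k=r+b$. By Theorem~\ref{THM2}, the ideal consists of the permutations with $w^{-1}(s)<j_s$ for all $s$. We check that their codes satisfy \eqref{recursion}.

The conditions force $w(n)>r$, or equivalently $c_n=n-w(n)<k$. Assume this, and let $w'\in S_{n-1}$ be obtained by deleting $w(n)$ and standardizing. Its code is $(c_1,\dots,c_{n-1})$.

If $c_n<r$ then $j_r=n$ and the condition for $s=r$ holds automatically. The other conditions are those for $w'$ and the shape $(2^{r-1},1^{b+1})$. If $r\le c_n<k$ then the conditions on $w$ are those for $w'$ and the shape $(2^r,1^{b-1})$. In both cases this shape is $\lambda^{(c_n+1)}$, so the claim follows by induction on $n$.
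\end{proof}

The next example answers \cite[Question 7.2]{PT}. Its shape has both two columns and three rows.

\begin{example}\label{components}
Let $\lambda=(2,2,1)$, so that $X$ has image $E_2$ and kernel $E_3$, and $\dim\B^X=4$. The varieties
\begin{align*}
S_1&=\{V_\bullet : V_1\subset E_2\subset V_3,\ XV_3\subseteq V_1\},\\
S_2&=\{V_\bullet : V_2\subset E_3\subset V_4,\ XV_4\subseteq V_2\}
\end{align*}
are contained in $\B^X$. Each is a tower of four $\PP^1$-bundles: choose the subspaces in the order $V_1,V_3,V_2,V_4$ for $S_1$, and in the order $V_4,V_2,V_1,V_3$ for $S_2$. They are distinct because $V_1\not\subset E_2$ at a general point of $S_2$. So $\B^X$ has two smooth components with Poincar\'e polynomial $(1+t)^4$.

The Schubert varieties attached to the five standard tableaux of this shape have $12$, $12$, $12$, $16$ and $12$ cells \cite[Example 2.1]{PT}. However components are matched with tableaux, at least one of $S_1$ and $S_2$ has different Betti numbers from its Schubert variety.

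The computation leading to \eqref{model} gives
\[
\Psi^{-1}(S_1)=\{V_1=E_1,\ E_2\subset V_3\}\cup\{V_1\subset E_2,\ V_3=E_3\}
=\overline C_{15243}\cup\overline C_{23154}.
\]
The first term is one of the five Schubert varieties above. The second has dimension three and supplies the four missing cells. This union is not equidimensional, so it is not the support of a flat limit of $S_1$.
\end{example}

\section{Springer fibers of other shapes}\label{section: hooks}

In this section we prove Theorem~\ref{THM3} by producing Bruhat ideals directly from codes. The first step is to see how a code changes along a covering relation; see \cite{LR} for a full description.

\begin{lem}\label{cover}
Suppose that $w$ covers $v$, and that they differ in positions $a<b$. Then $c_i(v)=c_i(w)$ for $i\ne a,b$, and for some $d\ge0$ we have
\[
c_a(v)=c_a(w)+d,\qquad c_b(v)=c_b(w)-d-1,\qquad c_a(v)<c_b(w).
\]
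\end{lem}

\begin{proof}
The first claim is clear for $i<a$ and for $i>b$. For $a<i<b$ it holds because $w(i)$ is not between $w(b)$ and $w(a)$.

The number $c_a(v)$ counts the $i<a$ with $w(i)>w(b)$, so it is at least $c_a(w)$. Each such $i$ is also counted by $c_b(w)$, and so is $a$. This gives $c_a(v)<c_b(w)$. The formula for $c_b(v)$ follows from $\ell(v)=\ell(w)-1$.
\end{proof}

Call an order ideal $J\subseteq\{0,\dots,k-1\}^m$ \emph{shifted} if it is closed under moving one unit from a nonzero entry to an earlier entry that is less than $k-1$.

\begin{lem}\label{shifted}
Let $J\subseteq\{0,\dots,k-1\}^m$ be a shifted order ideal and let $N=m+k-1$. Then
\[
W_J=\{w\in S_N : (c_k(w),\dots,c_N(w))\in J\}
\]
is a lower Bruhat order ideal. It is invariant under permuting the first $k-1$ positions, and
\[
\sum_{w\in W_J}t^{\ell(w)}=[k-1]!\sum_{c\in J}t^{|c|}.
\]
\end{lem}

\begin{proof}
For $p\ge k$ the entry $c_p$ can take every value in $\{0,\dots,k-1\}$, and it is unchanged when the first $k-1$ positions are permuted. The entries $c_1,\dots,c_{k-1}$ are unconstrained. This gives the last two claims.

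Suppose that $w\in W_J$ covers $v$, and use the notation of Lemma~\ref{cover}. If $a<k$ then none of $c_k,\dots,c_N$ increases, so $v\in W_J$. If $a\ge k$ then $c_a(v)<c_b(w)\le k-1$. We may therefore move $d$ units from position $b$ to position $a$, one at a time, without leaving $J$. Decreasing the entry in position $b$ once more shows that $v\in W_J$.
\end{proof}

Order the sequences in $\{0,\dots,k-1\}^m$ by the last entry in which they differ, with the smaller entry first. We use the following case of the main theorem of \cite{CL}.

\begin{lem}[Clements--Lindstr\"om]\label{CL}
Let $J\subseteq\{0,\dots,k-1\}^m$ be an order ideal with $b_j$ elements of sum $j$. Let $J'$ consist, for each $j$, of the first $b_j$ sequences of sum $j$. Then $J'$ is an order ideal.
\end{lem}

Moving a unit to an earlier entry produces an earlier sequence with the same sum. So $J'$ is shifted.

\begin{proof}[Proof of Theorem~\ref{THM3}]
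By \eqref{recursion}, every $c\in J_\lambda$ has $c_1=0$ and all entries less than $k$. Dropping $c_1$ and using Lemma~\ref{GP}, we regard $J_\lambda$ as an order ideal in $\{0,\dots,k-1\}^{n-1}$. Lemmas~\ref{CL} and \ref{shifted} give a lower Bruhat order ideal in $S_{n+k-2}$ that is invariant under permuting the first $k-1$ positions and has length generating function $[k-1]!\,P(\B^X,t)$. The corresponding union of Schubert varieties is the preimage of a union of Schubert varieties under the map that forgets $V_1,\dots,V_{k-2}$. The fibers of that map have Poincar\'e polynomial $[k-1]!$, which proves (1).

For (2) write $\lambda=(a,1^b)$, so that $k=b+1$, and let $P_{a,b}=P(\B^X,t)$. Equation \eqref{recursion} gives $P_{a,0}=1$, $P_{1,b}=[b+1]!$ and
\[
P_{a,b}=P_{a-1,b}+t\,[b]\,P_{a,b-1}\qquad(a\ge2,\ b\ge1).
\]
Let $\Delta_{a,b}$ be the set of sequences of $a$ nonnegative integers with sum at most $b$, and let $D_{a,b}$ be its generating function by sum. Then $D_{a,0}=1$ and $D_{1,b}=[b+1]$. Separating the sequences whose last entry is zero gives $D_{a,b}=D_{a-1,b}+tD_{a,b-1}$. By induction $P_{a,b}=[b]!\,D_{a,b}$.

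The set $\Delta_{a,b}$ is a shifted order ideal in $\{0,\dots,b\}^a$. Lemma~\ref{shifted} applies with $N=a+b=n$, and shows that
\[
\{w\in S_n : c_{b+1}(w)+\cdots+c_n(w)\le b\}
\]
is a lower Bruhat order ideal with length generating function $P(\B^X,t)$.
\end{proof}

\begin{example}
The shape $(3,1,1,1)$ was left undecided in \cite[Example 4.7]{PT}. Its ideal is $\{w\in S_6 : c_4(w)+c_5(w)+c_6(w)\le3\}$, and the common Poincar\'e polynomial is
\[
[3]!\,(1+3t+6t^2+10t^3)=1+5t+14t^2+29t^3+35t^4+26t^5+10t^6 .
\]
\end{example}

\section{Open Questions}

The proof of Theorem~\ref{THM3}(1) suggests a specific candidate for the ideal of an arbitrary Springer fiber. Order $S_n$ by comparing codes at the last entry in which they differ.

\begin{question}
Let $b_j$ be the coefficient of $t^j$ in $P(\B^X,t)$. For each $j$ take the first $b_j$ permutations of length $j$. Is the resulting set always a lower order ideal in Bruhat order?
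\end{question}

Lemma~\ref{CL} does not answer this, because the ranges of the code entries are unequal and the Clements--Lindstr\"om theorem orders them the opposite way.

The subvarieties used for the converse in Theorem~\ref{THM1} involve conditions on $X^2$ as well as on $X$. So they leave room for a piecewise isomorphism that depends on $h$ and is defined only on $\B(X,h)$.

\begin{question}
Is there a natural piecewise isomorphism from $\B(X,h)$ to a union of Schubert varieties when $\lambda$ is a hook or has two rows?
\end{question}

\end{document}
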